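\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}{\frac1N\sum_i}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\shf}{\mathcal F}
\newcommand{\shn}{\mathcal N}

\begin{document}

\title{Propagation of chaos for the stochastic porous media type equation in the whole moderate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} We derive the porous media type equation with multiplicative noise on $\R^d$ from the particle system behind its double probabilistic representation. Each of $N$ weighted particles diffuses with a coefficient $\Phi$ evaluated at a kernel estimate, of range $\eps$, of the empirical density. The function $\Phi$ is non-decreasing and may be degenerate, discontinuous and unbounded. For positive definite kernels, the empirical measure converges to the solution of the SPDE whenever $\eps\to0$ and $N\eps^d\to\infty$. Neither the condition on the kernel nor the one on $N\eps^d$ can be dropped. In several cases, which include all the equations without noise, the mean square error in $H^{-1}$ is at most of order $\eps+(N\eps^d)^{-1}$. For continuous $\Phi$, chaos propagates on path space, conditionally on the noise.

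\medskip
{\bf 2020 AMS-classification}: 60K35, 60H15, 60H30, 35K65, 65C35, 82C31.

\section{Introduction}

Let $d\ge1$ and $T>0$. Our data are a function $\Phi:\R_+\to\R_+$ and real functions $e^0,\dots,e^n$, $x_0$, $K$ on $\R^d$, subject to the following standing hypotheses.

\begin{Assumption}\label{A}
\begin{itemize}
\item $\Phi$ is non-decreasing and $\Phi(0)=\Phi(0+)$. There are $m\ge1$ and $c_0,r_0>0$ such that $c_0r^{m-1}\le\Phi^2(r)\le c_0^{-1}r^{m-1}$ for $r\ge r_0$.
\item $e^0,\dots,e^n$ are bounded and Lipschitz.
\item $x_0\in L^2(\R^d)$ is a probability density with finite second moment.
\item $K$ is an even continuous probability density with $K(x)\le{\rm const}\,(1+|x|)^{-d-3}$, and its Fourier transform satisfies $\widehat K\ge0$.
\end{itemize}
\end{Assumption}

We fill the jumps of $\Phi^2$ by setting
$$a(r)=[\Phi^2(r-),\Phi^2(r+)]\ \ (r>0),\qquad a(0)=\{\Phi^2(0)\},\qquad \psi(r)=r\,a(r).$$
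Let $W=(W^1,\dots,W^n)$ be a Brownian motion with completed filtration $(\shf_t)$. Put $W^0_t=t$ and $\mu(t,x)=\sum_{k=0}^ne^k(x)W^k_t$. The macroscopic equation is
\begin{equation}\label{PME}
dX\in\tfrac12\Delta\psi(X)\,dt+X\,\mu(dt,\cdot),\qquad X_0=x_0 .
\end{equation}

\begin{rem}
The choice $\Phi^2(r)=r^{m-1}$ gives the classical porous media equation. Every bounded non-decreasing $\Phi\not\equiv0$ meets the growth condition with $m=1$. Examples are the Stefan problem $\psi(r)=(r-r_c)^+$ and the model of self-organized criticality $\Phi=1_{]r_c,\infty[}$ which motivated \cite{BRR1,BRR2}.
\end{rem}

Barbu, R\"ockner and Russo \cite{BRR,BRR17} associated with \eqref{PME} the doubly stochastic non-linear diffusion
\begin{equation}\label{NLD}
\left\{\begin{array}{l}
Y_t=Y_0+\int_0^t\Phi(X_s(Y_s))\,dB_s,\qquad {\rm Law}(Y_0)=x_0,\\[3pt]
\int f\,X_t\,dx=E\left[f(Y_t)\,\mathcal E_t\left(\int_0^\cdot\mu(ds,Y_s)\right)\,\middle|\,W\right],\qquad f\in C_c^\infty(\R^d).
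\end{array}\right.
\end{equation}
Here $B$ is a Brownian motion independent of $W$ and $\mathcal E$ is the Dol\'eans exponential. The second line says that $X_t$ is the \emph{$\mu$-law} of $Y_t$. They solved \eqref{NLD} for $d=1$, with $\psi$ either non-degenerate or Lipschitz, under some further conditions. The case $\mu=0$ goes back to \cite{BCRV,BRR1,BRR2}.

The process $Y$ is meant to describe one particle among many, but its coefficient already contains the macroscopic solution $X$. Following McKean \cite{McK}, one wants to know whether $X$ and $Y$ emerge from a closed system of $N$ particles. With $K_\eps=\eps^{-d}K(\cdot/\eps)$, this system is
\begin{equation}\label{PS}
dY^i_t=\Phi\big(K_\eps*u_t(Y^i_t)\big)dB^i_t,\qquad dZ^i_t=Z^i_t\,\mu(dt,Y^i_t),\qquad u_t=\av Z^i_t\delta_{Y^i_t}.
\end{equation}
A particle interacts with about $N\eps^d$ others. The regime $\eps\to0$, $N\eps^d\to\infty$ is called \emph{moderate}. We prove the following.
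\begin{itemize}
\item In the whole moderate regime, $u_t$ converges to $X_t$ (Theorem \ref{LLN}).
\item Let the initial positions be independent with law $x_0$. Suppose that $\mu=0$, or that $\psi$ is Lipschitz, or that $d\ge3$ and $\nabla e^k\in L^d$. Then
$$\sup_{t\le T}E\|K_\eps*u_t-X_t\|_{H^{-1}}^2\le C\Big(\eps+\frac1{N\eps^d}\Big).$$
\item If $\Phi$ is continuous, the trajectories become, conditionally on $W$, independent copies of a solution to \eqref{NLD} (Theorem \ref{POC}).
\item Theorem \ref{LLN} fails for every kernel whose Fourier transform takes a negative value. It also fails when $N\eps^d$ stays bounded (Section \ref{S7}).
\end{itemize}

Moderate interaction was introduced by Oelschl\"ager \cite{Oe85}. Porous media equations were derived from particles interacting through the drift in \cite{Oe90,FP}. For interaction through the diffusion coefficient, as in \eqref{PS}, the closest result is due to Jourdain and M\'el\'eard \cite{JM}. It concerns $\mu=0$, smooth uniformly elliptic coefficients, smooth data, and a range $\eps$ decreasing logarithmically in $N$. Cross-diffusion systems were treated in a similar framework in \cite{CDHJ}. Even after $N\to\infty$, the limit $\eps\to0$ is delicate: the question is raised in \cite{FM}, and \cite{EKLRT} treats $\Phi^2(r)=r$. Weighted particles with a fixed regular interaction were studied in \cite{KX,LOR}. For discontinuous degenerate $\Phi$, system \eqref{PS} with $\mu=0$ underlies the algorithm of Belaribi, Cuvelier and Russo \cite{BCR}, who tested it numerically. To the best of our knowledge its convergence had not been proved. We refer to \cite{BIR} for a recent survey of singular McKean equations.

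The proof starts from one observation. The non-local equation $\partial_tu=\frac12\Delta(\Phi^2(K_\eps*u)u)$ has no evident comparison principle or entropy. It is, however, monotone when one of the two competitors is constant. Indeed, on a torus, for a constant $\rho$ and $v=K_\eps*u$,
\begin{align*}
\int(v-\rho)\big(\Phi^2(v)u-\Phi^2(\rho)\rho\big)={}&\int(v-\rho)\big(\Phi^2(v)-\Phi^2(\rho)\big)u\\
&+\Phi^2(\rho)\int(u-\rho)\,K_\eps*(u-\rho),
\end{align*}
and both terms are non-negative. This makes sense when $u$ is a measure, so it applies directly to the particles. We localize it at the scale $\sqrt\eps$. Combined with It\^o's formula for a screened Coulomb energy, it shows that the local averages of $u$ and of $\Phi^2(v)u$ lie almost on the graph of $\psi$. No regularity of $X$ is used.

This estimate plays the role of the replacement lemma in hydrodynamic limits \cite{GPV}. Positive definite kernels already appear in \cite{Oe85,LMG}. Coulomb and $H^{-1}$ energies of particle systems are used in \cite{Se} and, for random walks with density dependent rates, in \cite{BMM}.

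\begin{rem}
\begin{enumerate}
\item We require $\Phi$ to be monotone, whereas \cite{BRR} requires this only of $\psi$. In particular, fast diffusion is not covered.
\item When $\Phi$ has jumps we prove convergence of the empirical measure at each time, but not on path space. We do not claim that the rate is optimal.
\item The SPDE \eqref{PME} is studied in \cite{BRR3} for Lipschitz $\psi$ and, if $d\ge3$, for monotone graphs. The well-posedness needed here is obtained along the way.
\end{enumerate}
\end{rem}

Section \ref{S2} contains notation and definitions. The local equilibrium estimate is proved in Section \ref{S3}. Section \ref{S4} gives stability estimates for a Fokker-Planck type SPDE. The law of large numbers is proved in Section \ref{S5} and propagation of chaos in Section \ref{S6}. Section \ref{S7} contains the counterexamples. Two standard constructions are left to the Appendix.

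\section{Preliminaries}\label{S2}

We write $\la\cdot,\cdot\ra$ for the pairing of measures or distributions with functions, and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. We set $m'=(m+1)/m\in\,]1,2]$ and $\Omega_T=\Omega\times[0,T]\times\R^d$. The symbol $\iint$ stands for integration over $[0,T]\times\R^d$.

For $\lambda\in[0,1]$ let
$$|g|_\lambda^2=(2\pi)^{-d}\int\frac{|\widehat g(\xi)|^2}{\lambda+|\xi|^2}\,d\xi ,$$
with scalar product $(\cdot,\cdot)_\lambda$. Thus $|\cdot|_1$ is the norm of $H^{-1}$ and $|g|_1\le|g|_\lambda\le|g|_0$. For $\lambda>0$ we have $|g|_\lambda\le\lambda^{-1/2}|g|_1$, and we put $G_\lambda=(\lambda-\Delta)^{-1}$. The dual norm is $(\|\nabla f\|_2^2+\lambda\|f\|_2^2)^{1/2}$, so the Leibniz rule gives
\begin{equation}\label{mult}
|e^kg|_\lambda\le\gamma_\lambda|g|_\lambda,\qquad\gamma_\lambda=C\lambda^{-1/2}.
\end{equation}
If the $e^k$ are constant, $\gamma_\lambda$ may be taken independent of $\lambda$. The same holds if $d\ge3$ and $\nabla e^k\in L^d$, because then $\|f\nabla e^k\|_2\le C\|\nabla f\|_2$ by Sobolev's inequality.

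For $r,s\ge0$ and $b\in a(r)$, Assumption \ref{A} gives
\begin{equation}\label{el}
b\le C(1+r^{m-1}),\qquad b+r+r^m\le C(1+rb),\qquad sb\le\tfrac14rb+C(s+s^m).
\end{equation}
For the last inequality, distinguish $r\ge4s$ from $r<4s$.

All filtrations below satisfy the usual conditions, and $W$ is a Brownian motion with respect to them.

\begin{defi}\label{Dsol}
A {\bf solution} of \eqref{PME} is a progressively measurable field $X\ge0$ in $L^1(\Omega_T)\cap L^{m+1}(\Omega_T)$, with continuous paths in $\mathcal S'(\R^d)$, such that
$$X_t=x_0+\frac12\Delta\int_0^t\eta_s\,ds+\sum_{k=0}^n\int_0^te^kX_s\,dW^k_s\quad\text{in }\mathcal S'(\R^d)$$
for some progressively measurable $\eta$ with $\eta\in\psi(X)$ a.e.
\end{defi}

Since $\eta\le C(X+X^m)$, we have $\eta\in L^1(\Omega_T)\cap L^{m'}(\Omega_T)$.

\begin{defi}\label{Dps}
An {\bf $(N,\eps)$-particle system} consists of a Brownian motion $(W,B^1,\dots,B^N)$ in $\R^{n+Nd}$ on some filtered space, continuous adapted processes $Y^i,Z^i$ and progressively measurable processes $A^i$, such that
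$$dY^i_t=\sqrt{A^i_t}\,dB^i_t,\qquad dZ^i_t=Z^i_t\sum_{k=0}^ne^k(Y^i_t)\,dW^k_t,\qquad Z^i_0=1,$$
and $A^i_t\in a(v_t(Y^i_t))$, $dt\,dP$-a.e. Here and below
$$u_t=\av Z^i_t\delta_{Y^i_t},\qquad v_t=K_\eps*u_t,\qquad \sigma_t=\av Z^i_tA^i_t\delta_{Y^i_t},\qquad\bar Z_t=\av Z^i_t .$$
\end{defi}

Such a system exists for every initial law, by Lemma \ref{LA1}. It need not be unique, and our results hold for all of them. As the $e^k$ are bounded,
\begin{equation}\label{mom}
E\sup_{t\le T}(Z^i_t)^p\le C_p\qquad\text{for every }p\in\R .
\end{equation}
Moreover $v_t\le K_\eps(0)\bar Z_t$. Hence, for fixed $N$ and $\eps$, the $A^i$ have moments of all orders.

\section{The local equilibrium estimate}\label{S3}

In this section we fix a particle system with
\begin{equation}\label{stand}
N\eps^d\ge1,\qquad\eps\le\eps_0,\qquad E\la u_0,v_0\ra\le L .
\end{equation}
The small constant $\eps_0>0$ and the constants $C$ depend only on $T$, $L$ and the data in Assumption \ref{A}. We write $\tau=\eps+(N\eps^d)^{-1}$.

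Let $p$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. It is a mixture of centered Gaussians, because $s\mapsto e^{-\sqrt s}$ is completely monotone. Hence $0\le\widehat p\le1$. For $\delta\in[\eps,1]$ put $p_\delta=\delta^{-d}p(\cdot/\delta)$ and
$$H=K_\eps*p_\delta,\qquad U=H*u,\qquad V=H*\sigma,\qquad\Theta=H*(vu),\qquad S=H*(v\sigma).$$
The inequality $|\nabla p|+|D^2p|\le Cp$ implies $|\nabla H|\le CH/\delta$ and $|D^2H|\le CH/\delta^2$. Therefore
\begin{equation}\label{logH}
|\nabla\log H|\le C/\delta,\qquad|D^2\log H|\le C/\delta^2 .
\end{equation}
Since $\eps\le\delta$, we also have $H(0)\ge C^{-1}\delta^{-d}$ and $H\le C\delta^{-d}$.

Define $\Gamma$ by
$$\widehat\Gamma=\frac{\widehat K_\eps-\widehat H^2}{|\xi|^2}=\widehat K_\eps\,\frac{1-\widehat K_\eps\widehat p_\delta^{\,2}}{|\xi|^2}.$$
As $K$ and $p$ are even and have second moments,
\begin{equation}\label{Gam}
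0\le\widehat\Gamma\le C\delta^2\widehat K_\eps .
\end{equation}
The function $\widehat K$ is integrable, since it is non-negative and $K$ is bounded. So $\Gamma$ is even, belongs to $C^2_b$, and satisfies $-\Delta\Gamma=K_\eps-H*H$. The energy of the system is $I_t=\la u_t,\Gamma*u_t\ra\ge0$.

\begin{lemma}\label{Len}
We have
\begin{equation}\label{apr}
E\int_0^T\Big(\la\sigma_t,v_t\ra+\la u_t,v_t\ra+\la\sigma_t,1\ra+\av(Z^i_t)^2A^i_t\Big)dt\le C .
\end{equation}
Moreover, for all $\delta\in[\eps,1]$ and $t\le T$,
\begin{equation}\label{en}
EI_t+E\int_0^t\!\!\int(S-UV)\,dx\,ds\le C\Big(\delta^2+\frac1{N\eps^d}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We apply It\^o's formula to $I=N^{-2}\sum_{i,j}Z^iZ^j\Gamma(Y^i-Y^j)$. The positions and the weights have zero covariation, and the stochastic integrals are martingales by \eqref{mom}. The motion of the particles contributes the drift
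$$\frac1{N^2}\sum_{i\ne j}Z^iZ^j\frac{A^i+A^j}2\Delta\Gamma(Y^i-Y^j)=\la\sigma,\Delta\Gamma*u\ra-\frac{\Delta\Gamma(0)}{N^2}\sum_i(Z^i)^2A^i .$$
Here $\la\sigma,\Delta\Gamma*u\ra=-\int(S-UV)\,dx$ and $-\Delta\Gamma(0)\le K_\eps(0)$. The weights contribute
$$2\la e^0u,\Gamma*u\ra+\sum_{k\ge1}\la e^ku,\Gamma*(e^ku)\ra .$$
For a bounded function $e$, \eqref{Gam} and $K\ge0$ give
$$\la eu,\Gamma*(eu)\ra\le C\delta^2\la eu,K_\eps*(eu)\ra\le C\delta^2\|e\|_\infty^2\la u,v\ra .$$
By the Cauchy-Schwarz inequality for the form defined by $\Gamma$, the contribution of the weights is thus at most $C\delta^2\la u,v\ra$. Also $EI_0\le C\delta^2L$. Consequently
\begin{equation}\label{en0}
EI_t+E\int_0^t\!\!\int(S-UV)\le C\delta^2\Big(1+E\int_0^T\!\la u,v\ra\Big)+\frac{K(0)}{N\eps^d}E\int_0^T\!\av(Z^i)^2A^i .
\end{equation}

Let $D=E\int_0^T\la\sigma,v\ra\,dt=E\iint S$, which is finite. By \eqref{el}, $\la u,v\ra+\la\sigma,1\ra\le C(\bar Z+\la\sigma,v\ra)$. Furthermore $\int UV\,dx\le C\delta^{-d}\bar Z\la\sigma,1\ra$. We use the last inequality of \eqref{el} with
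$$b=A^i,\qquad r=v(Y^i),\qquad s=C\delta^{-d}\bar Z+K(0)Z^i .$$
Then \eqref{en0} and \eqref{mom} yield $D\le\frac14D+C_\delta+C\delta^2(1+D)$. Choose $\delta=\delta_0$ with $C\delta_0^2\le\frac14$, and require $\eps_0\le\delta_0$. This gives $D\le C$, and $D$ does not depend on $\delta$.

The last term of \eqref{apr} is bounded by taking $s=Z^i$ in \eqref{el}. Inserting \eqref{apr} in \eqref{en0} gives \eqref{en}.
\end{proof}

{\bf From now on $\delta=\sqrt\eps$.} The next lemma is deterministic and pointwise. It shows that $S-UV$ controls how far $(U,V)$ is from the graph of $\psi$.

\begin{lemma}\label{Lpt}
We have
\begin{equation}\label{int}
U^{m+1}+V^{m'}\le C(U+S).
\end{equation}
There is a constant $C_1$ such that $R:=S-UV+C_1\eps(U+S)$ is non-negative and, for all $x\in\R^d$, $\rho\ge0$ and $b\in a(\rho)$,
\begin{equation}\label{key}
0\le\av Z^iH(x-Y^i)\big(v(Y^i)-\rho\big)(A^i-b)\le\big((U-\rho)(V-b\rho)+R\big)(x).
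\end{equation}
\end{lemma}

\begin{proof}
1) We first show that
\begin{equation}\label{Th}
\Theta\ge(1-C\eps)U^2 .
\end{equation}
Fix $x$ and let $h=\sqrt{H(x-\cdot)}$, so that $\|h\|_2=1$. Jensen's inequality, Taylor's formula, \eqref{logH} and the symmetry of $K$ give
$$K_\eps*h\ge\exp(K_\eps*\log h)\ge e^{-C\eps^2/\delta^2}h=e^{-C\eps}h .$$
Since $K$ and $u$ are non-negative,
$$\Theta(x)=\int\!\!\int\frac{h^2(y)+h^2(y')}2K_\eps(y-y')\,u(dy)u(dy')\ge\la hu,K_\eps*(hu)\ra .$$
The form defined by $K_\eps$ is positive semidefinite and $\la h,K_\eps*h\ra\le1$. By Cauchy-Schwarz,
$$\la hu,K_\eps*(hu)\ra\ge\la hu,K_\eps*h\ra^2\ge e^{-2C\eps}U(x)^2 .$$
This proves \eqref{Th}. We take $\eps_0$ so small that $C\eps\le\frac12$ there.

2) Jensen's inequality for the probability measure $H(x-\cdot)u/U(x)$, together with \eqref{el}, gives
$$2^{-m}U^{m+1}\le U(\Theta/U)^m\le H*(v^mu)\le C(U+S).$$
By \eqref{el} and H\"older's inequality,
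$$V\le CU+CU^{1/m}\big(H*(v^mu)\big)^{(m-1)/m}\le CU+C(U+S)^{1/m'} .$$
As $U^{m'}\le U+U^{m+1}$, we obtain \eqref{int}.

3) Call $J$ the sum in \eqref{key}. It is non-negative because $a$ is monotone. Expanding it, $J=S-\rho V-b\Theta+b\rho U$. Hence, by \eqref{Th},
\begin{align*}
(U-\rho)(V-b\rho)+S-UV-J&=b(\Theta-2\rho U+\rho^2)\\
&\ge b\big((U-\rho)^2-C\eps U^2\big).
\end{align*}
If $\rho\ge2U$, the right-hand side is non-negative. Otherwise $b\le C(1+U^{m-1})$, and it is at least $-C\eps(U^2+U^{m+1})\ge-C_1\eps(U+S)$. This is \eqref{key}. The choice $\rho=U(x)$ shows that $R\ge0$.
\end{proof}

\begin{theo}\label{TLE}
Under \eqref{stand} the following holds.
\begin{enumerate}
\item The norms of $U$ in $L^1(\Omega_T)\cap L^{m+1}(\Omega_T)$ and of $V$ in $L^1(\Omega_T)\cap L^{m'}(\Omega_T)$ are at most $C$.
\item $E\iint R+\sup_{t\le T}E|v_t-U_t|_0^2\le C\tau$.
\item We have
$$dU=\tfrac12\Delta V\,dt+\sum_{k=0}^n(e^kU+r^k)\,dW^k+dM,$$
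where $M$ is a continuous martingale orthogonal to $W$, $M_0=0$, and
$$E|M_T|_0^2+\sum_kE\int_0^T\big(\|r^k\|_1^2+\|r^k\|_2^2\big)dt\le C\tau .$$
If $e^k$ is constant, then $r^k=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Item 1 follows from \eqref{apr} and \eqref{int}.

By \eqref{apr} and \eqref{en}, $EI_t+E\int_0^t\!\int R\le C\tau$, and both terms are non-negative. Since $\widehat K_\eps(1-\widehat p_\delta)^2\le1-\widehat K_\eps\widehat p_\delta^{\,2}$, we have $|v_t-U_t|_0^2\le I_t$. This proves item 2.

It\^o's formula gives the equation in item 3, with
$$r^k=H*(e^ku)-e^kU,\qquad dM=-\av Z^i\sqrt{A^i}\,\nabla H(\cdot-Y^i)\cdot dB^i .$$
As $\sum_l|\partial_lH|_0^2=\|H\|_2^2\le K_\eps(0)$, \eqref{apr} gives $E|M_T|_0^2\le C/(N\eps^d)$.

Let $\tilde H=(1+|x|/\delta)H$, so that $\|\tilde H\|_1\le C$. By \eqref{logH}, for $|y|\le\delta$ we have $\tilde H(x-y)\ge C^{-1}\tilde H(x)$ and $H(y)\ge C^{-1}\delta^{-d}$. Hence $\tilde H\le C\tilde H*H$. Since $e^k$ is Lipschitz,
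$$|r^k|\le C\delta\,\tilde H*u\le C\delta\,\tilde H*U .$$
The bound on $r^k$ now follows from Young's inequality, item 1, and $\|U_t\|_1=\bar Z_t$.
\end{proof}

\section{On the stability of a Fokker-Planck type SPDE}\label{S4}

We consider progressively measurable fields $z\in L^1(\Omega_T)\cap L^{m+1}(\Omega_T)$ and $w\in L^1(\Omega_T)\cap L^{m'}(\Omega_T)$ such that, in $\mathcal S'(\R^d)$,
\begin{equation}\label{FP}
dz=\tfrac12\Delta w\,dt+\sum_{k=0}^n(e^kz+r^k)\,dW^k+dM .
\end{equation}
We suppose that $z_0\in L^2(\Omega;H^{-1})$, that the $r^k\in L^2(\Omega_T)$ are progressively measurable, and that $M$ is a continuous square integrable $H^{-1}$-valued martingale, orthogonal to $W$, with $M_0=0$. We set
$$\Err_\lambda=E\Big[|z_0|_\lambda^2+\iint(zw)^-+\sum_k\int_0^T|r^k|_\lambda^2\,dt+|M_T|_\lambda^2\Big].$$

\begin{rem}\label{Rmol}
In the two lemmas below we may assume that $z$ is a continuous $L^2$-valued semimartingale and that $w\in L^1(0,T;H^2)$. To see this, apply $e^{h\Delta}$ to \eqref{FP}. This replaces $r^k$ by $e^{h\Delta}(e^kz+r^k)-e^ke^{h\Delta}z$, which tends to $r^k$ in $L^2(\Omega_T)$ as $h\to0$. Also $(e^{h\Delta}z)(e^{h\Delta}w)\to zw$ in $L^1(\Omega_T)$. So the right-hand sides of the estimates converge, while the left-hand sides are lower semicontinuous.
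\end{rem}

The first estimate is the $H^{-1}$ computation of \cite[Theorem 5.1]{BRR}, with error terms.

\begin{lemma}\label{LH}
For $\lambda\in\,]0,1]$ and $t\le T$,
$$E|z_t|_\lambda^2+E\int_0^t\!\!\int|zw|\le C'\Big(\Err_\lambda+E\int_0^t|\la w,\lambda G_\lambda z\ra|\,ds\Big),$$
where $C'$ depends only on $T$, $n$ and $\gamma_\lambda$.
\end{lemma}

\begin{proof}
Up to a local martingale, $d|z|_\lambda^2$ equals
$$\Big(-\la w,z\ra+\la w,\lambda G_\lambda z\ra+2(z,e^0z+r^0)_\lambda+\sum_{k\ge1}|e^kz+r^k|_\lambda^2\Big)dt+d[M],$$
where $[M]$ is the scalar quadratic variation for $|\cdot|_\lambda$. Write $zw=|zw|-2(zw)^-$. The claim follows from \eqref{mult}, localization and Gronwall's lemma.
\end{proof}

For general $\psi$ and $\mu$, the term containing $G_\lambda$ cannot be absorbed, and $\gamma_\lambda$ blows up as $\lambda\to0$. We deal with this through a functional that interpolates between $L^1$ and $H^{-1}$. Let
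$$\shn(z)=\sup\{\la z,f\ra:\ f\in C_c^\infty(\R^d),\ \|f\|_\infty\le1,\ \|f\|_{H^1}\le1\}.$$

\begin{lemma}\label{LN}
There is $C$, depending only on $T$ and the $e^k$, such that for every $\lambda\in\,]0,1]$,
$$\sup_{t\le T}E\,\shn(z_t)\le C\lambda\Big(1+E\iint|w|\Big)+Ce^{C/\lambda}\,\Err_1 .$$
\end{lemma}

\begin{proof}
1) For $\kappa>0$ and $z\in L^2$ put
$$F(\kappa,z)=\max\Big\{\la z,f\ra-\frac\kappa2\big(\|\nabla f\|_2^2+\lambda\|f\|_2^2\big):\ f\in H^1,\ |f|\le1\Big\}.$$
The maximizer $f$ is the projection of $G_\lambda z/\kappa$ on a closed convex subset of $H^1$. So it depends continuously on $(\kappa,z)$.

By the regularity theory of the obstacle problem \cite{BS}, $f\in H^2$ and
$$z=g+\nu,\qquad g=\kappa(\lambda-\Delta)f,\qquad\nu\in L^2,\qquad f\nu=|\nu| .$$
(In the penalized equation, where $\nu$ is replaced by $\nu_j=j(|f|-1)^+{\rm sign}f$, testing with $\nu_j$ gives $\|\nu_j\|_2\le\|z\|_2$.) The set $\{|f|=1\}$ has finite measure and carries $\nu$, so $\nu\in L^1$. On this set $\Delta f=0$ a.e. Hence
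\begin{equation}\label{Df}
\Delta f=(\lambda f-z/\kappa)\,1_{\{|f|<1\}} .
\end{equation}

For every $\nu'\in L^1\cap L^2$ we have $F(\kappa,z)\le\|\nu'\|_1+\frac1{2\kappa}|z-\nu'|_\lambda^2$, with equality for $\nu'=\nu$. Let $\kappa'\ge\kappa$, $z'\in L^2$, and let $\chi$ be a function with $|\chi|\le1$. We estimate $F(\kappa',z')$ with $\nu'=(1+\chi)\nu$, whose $L^1$-norm is $\|\nu\|_1+\la\chi\nu,f\ra$. Setting $h=z'-z-\chi\nu$ and using $(g,h)_\lambda=\kappa\la h,f\ra$, we get
\begin{equation}\label{incr}
F(\kappa',z')-F(\kappa,z)\le\la z'-z,f\ra+\frac{|h|_\lambda^2}{2\kappa}-\Big(\frac1{2\kappa}-\frac1{2\kappa'}\Big)|g+h|_\lambda^2 .
\end{equation}

2) Let $\kappa_t=\lambda e^{-c(T-t)/\lambda}$, with $c>0$ to be chosen. Let $F_t,f_t,g_t,\nu_t$ correspond to $(\kappa_t,z_t)$. The process $f$ is continuous in $H^1$, and $g,\nu$ are continuous in $H^{-1}$.

We sum \eqref{incr} along a partition $(t_j)$, with $\chi=\sum_{k\ge1}e^k(W^k_{t_{j+1}}-W^k_{t_j})$. Almost surely, all these functions satisfy $|\chi|\le1$ once the mesh is small. As the mesh tends to zero, the first terms on the right converge in probability to an It\^o integral. By the continuity of $\nu$, the sums of the $|h|_\lambda^2$ converge in probability to the quadratic variation of $z-\sum_{k\ge1}\int e^k\nu\,dW^k$. Therefore
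$$dF\le\la dz,f\ra+\frac1{2\kappa}\Big(\sum_{k\ge1}|e^kg+r^k|_\lambda^2\,dt+d[M]\Big)-\frac c{2\lambda\kappa}|g|_\lambda^2\,dt .$$
The drift of $\la dz,f\ra$ is $\frac12\la w,\Delta f\ra+\la e^0\nu,f\ra+\kappa^{-1}(g,e^0g+r^0)_\lambda$. By \eqref{Df},
$$\la w,\Delta f\ra\le\lambda\|w\|_1+\kappa^{-1}\int(zw)^-dx ,$$
and $\la e^0\nu,f\ra\le\|e^0\|_\infty F$. By \eqref{mult}, we can fix $c$, independently of $\lambda$, so that the negative term absorbs all the terms quadratic in $g$.

Since $0\le F\le|z|_\lambda^2/(2\kappa)$, localization and Gronwall's lemma give
$$EF_t\le C\lambda E\iint|w|+C\kappa_0^{-1}\Err_\lambda .$$
It remains to note that $\shn(z_t)\le F_t+\lambda/2$ and $\Err_\lambda\le\Err_1/\lambda$.
\end{proof}

\begin{prop}\label{Pst}
\begin{enumerate}
\item If $\Err_1=0$, then $z=0$.
\item Consider a sequence of solutions of \eqref{FP} with $\Err_1\to0$. Suppose that $z$ is bounded in $L^{m+1}(\Omega_T)$, that $w$ is bounded in $L^1(\Omega_T)\cap L^{m'}(\Omega_T)$, and that $E\int_0^T\|z_t\|_1^{m+2}dt$ is bounded. Then
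$$\sup_{t\le T}E|z_t|_1^2+E\iint|zw|\longrightarrow0 .$$
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 follows by letting $\lambda\to0$ in Lemma \ref{LN}.

In item 2, the same lemma gives $\sup_tE\shn(z_t)\to0$. Since $\shn(z)\le\|z\|_1$, it follows that $\shn(z)\to0$ in $L^{m+1}(\Omega\times[0,T])$. For $s>0$, the operator $G_1(I-e^{s\Delta})=\int_0^s(I-G_1)e^{r\Delta}dr$ has norm at most $2s$ on $L^{m+1}$. The operator $G_1e^{s\Delta}$ maps $L^{m'}$ into $H^1\cap L^\infty$. Hence
$$|\la w,G_1z\ra|\le\|w\|_{m'}\big(2s\|z\|_{m+1}+C_s\shn(z)\big).$$
As $s$ is arbitrary, $E\int_0^T|\la w,G_1z\ra|\,dt\to0$. Lemma \ref{LH} with $\lambda=1$ concludes.
\end{proof}

\section{The law of large numbers}\label{S5}

We can now prove the main result.

\begin{theo}\label{LLN}
Suppose that Assumption \ref{A} holds.
\begin{enumerate}
\item Equation \eqref{PME} has a pathwise unique solution $X$, and $X$ is $(\shf_t)$-adapted.
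\item Consider any sequence of particle systems such that $\eps\to0$, $N\eps^d\to\infty$ and
\begin{equation}\label{init}
E\la u_0,K_\eps*u_0\ra\ \text{is bounded},\qquad E\|K_\eps*u_0-x_0\|_{H^{-1}}^2\to0 .
\end{equation}
Then
$$\sup_{t\le T}E\|K_\eps*u_t-X_t\|_{H^{-1}}^2\longrightarrow0 .$$
Condition \eqref{init} holds if the $Y_0^i$ are independent with law $x_0$.
\item Let the $Y^i_0$ be independent with law $x_0$, and suppose one of the following:
\begin{enumerate}[(a)]
\item $\psi$ is Lipschitz;
\item all the $e^k$ are constant, for instance $\mu=0$;
\item $d\ge3$ and $\nabla e^k\in L^d(\R^d)$ for all $k$.
\end{enumerate}
Then there are $C,\eps_0>0$ such that, whenever $\eps\le\eps_0$ and $N\eps^d\ge1$,
$$\sup_{t\le T}E\|K_\eps*u_t-X_t\|_{H^{-1}}^2\le C\Big(\eps+\frac1{N\eps^d}\Big).$$
\end{enumerate}
\end{theo}

\begin{rem}\label{Rweak}
Item 2 implies that $\la u_t,f\ra\to\la X_t,f\ra$ in $L^2(\Omega)$ for $f\in C_c^\infty(\R^d)$. In item 3, the choice $\eps=N^{-1/(d+1)}$ gives the bound $CN^{-1/(d+1)}$.
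\end{rem}

\begin{proof}
1) \emph{Independent initial positions.} In this case $E\la u_0,v_0\ra\le\|x_0\|_2^2+K(0)/(N\eps^d)$. Moreover
$$(2\pi)^dE|v_0-x_0|_0^2=\int\Big((1-\widehat K_\eps)^2|\widehat x_0|^2+\frac1N\widehat K_\eps^2\big(1-|\widehat x_0|^2\big)\Big)\frac{d\xi}{|\xi|^2}\le C\tau,$$
because $1-\widehat K_\eps\le C\eps|\xi|$ and $1-|\widehat x_0|^2\le C|\xi|^2$. This proves \eqref{init}. For arbitrary initial positions, $U_0=p_\delta*v_0$ gives
\begin{equation}\label{U0}
|U_0-x_0|_\lambda\le|v_0-x_0|_\lambda+C\sqrt\eps\,\|x_0\|_2,\qquad\lambda\in[0,1].
\end{equation}

2) \emph{Uniqueness.} For two solutions, $z=X-X'$ and $w=\eta-\eta'$ satisfy \eqref{FP} with $\Err_1=0$. Proposition \ref{Pst} gives $X=X'$.

3) \emph{Existence.} For each large $N$ take a particle system with $\eps=N^{-1/(d+1)}$ and independent initial positions of law $x_0$. We couple these systems as in Lemma \ref{LA2}, and denote the fields of Section \ref{S3} by $U^N,V^N,R^N$.

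Let $z=U^N-U^{N'}$ and $w=V^N-V^{N'}$. Adding the inequalities \eqref{key} for $N$ and $N'$, with $\rho=(U^N+U^{N'})/2$ and the same $b$, gives
$$zw\ge-2(R^N+R^{N'}).$$
By Theorem \ref{TLE} and step 1, $\Err_1\to0$ as $N,N'\to\infty$. The moments of $\|z_t\|_1$ are bounded by \eqref{mom}. Proposition \ref{Pst} then shows that $U^N$ converges in $C([0,T];L^2(\Omega;H^{-1}))$ to some $X$, and that
\begin{equation}\label{cau}
E\iint(U^N-U^{N'})(V^N-V^{N'})\to0 .
\end{equation}

By Theorem \ref{TLE}, $U^N\rightharpoonup X$ in $L^{m+1}(\Omega_T)$. Along a subsequence, $V^N\rightharpoonup\eta$ in $L^{m'}(\Omega_T)$ and $E\iint U^NV^N$ converges. Both $X$ and $\eta$ are non-negative. By Fatou's lemma, the total mass of $X_t$ has moments of all orders, bounded in $t$. The equation for $U^N$ passes to the limit and gives the identity in Definition \ref{Dsol}, whose right-hand side provides a continuous version of $X$.

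We identify $\eta$ by Minty's argument. Letting $N'\to\infty$ and then $N\to\infty$ in \eqref{cau} shows that $E\iint U^NV^N\to E\iint X\eta$. The graph $r\mapsto r^m+\psi(r)$ is strictly increasing and onto $\R_+$. So there are measurable fields $\rho\ge0$ and $\theta\in\psi(\rho)$ with $\rho^m+\theta=X^m+\eta$. They belong to $L^{m+1}(\Omega_T)$ and $L^{m'}(\Omega_T)$ respectively. Integrating \eqref{key} and passing to the limit,
$$0\le E\iint(X-\rho)(\eta-\theta)=-E\iint(X-\rho)(X^m-\rho^m).$$
Hence $X=\rho$ and $\eta=\theta\in\psi(X)$.

By Lemma \ref{LA2}, $X$ is $(\shf_t)$-adapted. So is $\int_0^t\eta\,ds$, since the equation determines its Laplacian and $\Delta$ is injective on $L^1$. Thus $(X,\eta)$ is a function of $W$, and it is available on the space of any particle system. Item 1 is proved.

4) \emph{Convergence.} Take a sequence as in item 2 and let $z=U-X$, $w=V-\eta$. By \eqref{key}, $(zw)^-\le R$. Theorem \ref{TLE}, \eqref{init} and \eqref{U0} give $\Err_1\to0$. By Proposition \ref{Pst},
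\begin{equation}\label{conv}
\sup_{t\le T}E|U_t-X_t|_1^2+E\iint|(U-X)(V-\eta)|\longrightarrow0 .
\end{equation}
Item 2 follows, since $E|v_t-U_t|_1^2\le C\tau$.

5) \emph{The rate.} With the same $z,w$, it suffices to show that $E|z_t|_1^2\le C\tau$.

In case (a) we have $\Err_1\le C\tau$. Let $\ell$ be the Lipschitz constant of $\psi$. Then $\rho=U+(V-\psi(U))/(2\ell)$ is non-negative, and \eqref{key} gives
$$|V-\psi(U)|^2\le4\ell(\rho-U)(V-\psi(\rho))\le4\ell R .$$
Since $|w|\le|V-\psi(U)|+\ell|z|$, we deduce $w^2\le4\ell R+2\ell|zw|$. For every $s>0$,
$$|\la w,G_1z\ra|\le s\|w\|_2^2+s^{-1}|z|_1^2 .$$
We insert this in Lemma \ref{LH} with $\lambda=1$. For small $s$ the integral of $|zw|$ is absorbed on the left, and Gronwall's lemma concludes.

In cases (b) and (c) we have $\Err_0\le C\tau$. Indeed, either $r^k=0$, or $d\ge3$ and $|r^k|_0\le C(\|r^k\|_1+\|r^k\|_2)$. The constant in Lemma \ref{LH} is now independent of $\lambda$. Moreover $\lambda G_\lambda\to0$ strongly on $L^{m+1}(\R^d)$ as $\lambda\to0$, and these operators are contractions. Letting $\lambda\to0$ in that lemma gives $E|z_t|_1^2\le C'\Err_0\le C\tau$.
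\end{proof}

\section{Propagation of chaos and the double probabilistic representation}\label{S6}

\begin{theo}\label{POC}
Suppose that Assumption \ref{A} holds and that $\Phi$ is continuous. Consider $(N,\eps_N)$-particle systems with independent initial positions of law $x_0$, where $\eps_N\to0$ and $N\eps_N^d\to\infty$. There is a probability kernel $Q^\omega$ on $C([0,T];\R^d)$, which is a measurable function of $W$, with the following properties.
\begin{enumerate}
\item The empirical measure $\pi^N=\av\delta_{Y^i}$ converges weakly to $Q^\omega$, in probability.
\item For almost all $\omega$, the canonical process $Y$ under $Q^\omega$ is a weak solution of the first line of \eqref{NLD}. Under $Q^\omega(dy)P(d\omega)$, $W$ is a Brownian motion for the filtration of $(W,Y)$, and $X_t$ is the $\mu$-law of $Y_t$.
\item Suppose that the law of $(W,Y^1,\dots,Y^N)$ is invariant under permutations of the particles. Then, for each $k$, $(W,Y^1,\dots,Y^k)$ converges in law to $(W,\bar Y^1,\dots,\bar Y^k)$, where, given $W$, the $\bar Y^i$ are independent with law $Q^\omega$.
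\end{enumerate}
\end{theo}

\begin{proof}
We couple the systems as in Lemma \ref{LA2}. Let $\alpha=\Phi^2(X)$, so that $\eta=\alpha X$, and fix $q\in\,]1,m'[$.

1) \emph{Tightness.} We have $\Phi^{2m'}(r)\le C(1+r^m)$. So \eqref{el} and \eqref{apr} bound $E\int_0^T\av Z^i(A^i)^{m'}dt$. By H\"older's inequality and \eqref{mom},
\begin{equation}\label{Aq}
E\int_0^T\av(A^i_t)^q\,dt\le C .
\end{equation}
Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$. By \eqref{Aq}, the brackets of the martingales $Y^\iota$ are tight in $C([0,T])$, and hence so are the $Y^\iota$. The processes $\log Z^\iota$ have bounded drift and diffusion coefficients. Therefore the random measures $\Pi^N=\av\delta_{(Y^i,Z^i)}$ on $C([0,T];\R^d\times\,]0,\infty[)$ are tight. We denote the canonical process on this space by $(y,\zeta)$.

By \eqref{Aq} and \eqref{mom}, $E\iint|x|U^N$ is bounded. So the weak convergence $U^N\rightharpoonup X$ in $L^{m+1}(\Omega_T)$ also holds in $L^1(\Omega_T)$.

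2) \emph{Convergence of the diffusion coefficients.} Define a finite measure $\mathfrak m_N$ on the quadruples $(\omega,t,i,x)$ by
$$\int\varphi\,d\mathfrak m_N=E\iint\av\varphi\,Z^i_t\,H(x-Y^i_t)\,dx\,dt .$$
Its marginal in $(\omega,t,x)$ has density $U^N$. By \eqref{key} with $(\rho,b)=(X,\alpha)$, Theorem \ref{TLE} and \eqref{conv},
$$\int\big(v_t(Y^i_t)-X_t(x)\big)\big(A^i_t-\alpha_t(x)\big)\,d\mathfrak m_N\longrightarrow0 .$$
The integrand is non-negative. The integrals of $v(Y^i)^m$ and $X^m$ with respect to $\mathfrak m_N$ are bounded, and $\Phi^2$ is uniformly continuous on compact sets. Hence $A^i-\alpha\to0$ in $\mathfrak m_N$-measure. Being bounded in $L^{m'}(\mathfrak m_N)$, it tends to zero in $L^q(\mathfrak m_N)$.

Let $\beta_t(x)$ be a bounded Lipschitz function of $(W,t,x)$, and put
$$D(\beta)=\Big(E\iint|\alpha-\beta|^qX\Big)^{1/q}.$$
By density, $D(\beta)$ can be made arbitrarily small. The function $|\alpha-\beta|^q$ belongs to $L^\infty(\Omega_T)+L^{m'}(\Omega_T)$. By step 1, its integral with respect to $\mathfrak m_N$ tends to $D(\beta)^q$. Replacing $\beta_t(x)$ by $\beta_t(Y^i_t)$ costs $O(\sqrt{\eps_N})$ in $L^q(\mathfrak m_N)$. H\"older's inequality and \eqref{mom} now give
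\begin{equation}\label{coef}
\limsup_NE\int_0^T\av(1+Z^i_t)\,|A^i_t-\beta_t(Y^i_t)|\,dt\le CD(\beta).
\end{equation}

3) \emph{Limit points.} Given two subsequences, let $(W,\Pi,\Pi')$ be a limit in law of $(W,\Pi^N,\Pi^{N'})$. Since the law of $W$ is fixed, the convergence holds jointly with any measurable function of $W$. The process $W$ is a Brownian motion for the filtration generated by $W$ and by the laws of the stopped paths under $\Pi$ and $\Pi'$. What we say about $\Pi$ applies equally to $\Pi'$.

By Remark \ref{Rweak} and \eqref{mom},
\begin{equation}\label{marg}
\int\zeta_tf(y_t)\,d\Pi=\la X_t,f\ra,\qquad f\in C_c^\infty(\R^d).
\end{equation}
The bounds \eqref{mom} pass to $\zeta$, so \eqref{marg} implies
\begin{equation}\label{coef2}
E\int_0^T\!\!\int(1+\zeta_t)\,|\alpha_t-\beta_t|(y_t)\,d\Pi\,dt\le CD(\beta).
\end{equation}
Under $d\Pi\,dP$, the triple $(W,y,\zeta)$ is a limit in law of $(W,Y^\iota,Z^\iota)$. So $W$ is a Brownian motion for the filtration of this triple. By the convergence theorem for stochastic integrals \cite{JMP},
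\begin{equation}\label{zeta}
\zeta=\mathcal E\Big(\int_0^\cdot\mu(ds,y_s)\Big).
\end{equation}

Let $s<t$, let $\Psi$ be a bounded continuous function of $y|_{[0,s]}$, and let $f\in C_c^\infty(\R^d)$. The $B^i$ are independent, so by \eqref{Aq} the variable
$$\av\Psi(Y^i)\Big(f(Y^i_t)-f(Y^i_s)-\frac12\int_s^tA^i_r\,\Delta f(Y^i_r)\,dr\Big)$$
has second moment $O(1/N)$. We replace $A^i$ by $\beta(Y^i)$, pass to the limit, and let $D(\beta)\to0$, using \eqref{coef} and \eqref{coef2}. Taking countably many $(s,t,\Psi,f)$, we conclude that, almost surely, $y$ solves under $\Pi$ the martingale problem for $\frac12\alpha_t\Delta$, with initial law $x_0$.

4) \emph{The laws of $y$ under $\Pi$ and $\Pi'$ coincide.} For $t\ge s$ define the measure $z^\Psi_t$ by
$$\la z^\Psi_t,f\ra=\int\Psi(y)\,\zeta_tf(y_t)\,d\Pi .$$
By \eqref{marg}, $|z^\Psi_t|\le\|\Psi\|_\infty X_t$. We apply It\^o's formula to $\av\Psi(Y^i)Z^i_tf(Y^i_t)$. By \eqref{apr}, the term driven by the $B^i$ has second moment $O(1/N)$. The term containing $A^i$ passes to the limit as in step 3, and the integrals with respect to $W$ do so by \cite{JMP}. We obtain
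$$dz^\Psi=\tfrac12\Delta(\alpha z^\Psi)\,dt+\sum_{k=0}^ne^kz^\Psi\,dW^k\quad\text{on }[s,T].$$

Let $z$ be the difference of the fields $z^\Psi$ built from $\Pi$ and from $\Pi'$, and let $w=\alpha z$. Then $|z|\le CX$, $|w|\le C\eta$ and $zw\ge0$. By item 1 of Proposition \ref{Pst}, applied on $[s,T]$, if $z_s=0$ then $z_t=0$ for all $t\ge s$.

Take $\Psi_j=f_0(y_0)f_1(y_{t_1})\cdots f_j(y_{t_j})$, with $0<t_1<t_2<\cdots$ and bounded continuous $f_l$. Then $z_0^{\Psi_0}=f_0x_0$ and $z^{\Psi_j}_{t_j}=f_jz^{\Psi_{j-1}}_{t_j}$. By induction on $j$,
$$\int\Psi_j\zeta_T\,d\Pi=\int\Psi_j\zeta_T\,d\Pi'\quad\text{a.s.}$$
So the measures $\zeta_T\Pi$ and $\zeta_T\Pi'$ have the same $y$-marginal.

By \eqref{zeta}, $\log\zeta_T$ is the limit in probability of the same Riemann sums under $d\Pi\,dP$ and $d\Pi'\,dP$. Passing to a subsequence, we find one positive measurable function $\Xi$ such that $\zeta_T=\Xi(W,y)$ under both laws. Dividing by $\Xi$ shows that $\Pi$ and $\Pi'$ have the same $y$-marginal, almost surely.

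5) \emph{Conclusion.} Every limit in law of pairs $(\pi^N,\pi^{N'})$ is carried by the diagonal. By \cite[Lemma 1.1]{GK}, $\pi^N$ converges in probability. By Lemma \ref{LA2}, its limit $Q^\omega$ is a function of $W$. This proves item 1.

Item 2 follows from step 3. On the set where $\alpha$ vanishes, the Brownian motion $B$ is completed as usual on an extension of the space.

For item 3, let $h,h_1,\dots,h_k$ be bounded and continuous. As in \cite{Sz}, exchangeability gives
$$E\Big[h(W)\prod_{i\le k}h_i(Y^i)\Big]=E\Big[h(W)\prod_{i\le k}\la\pi^N,h_i\ra\Big]+O(1/N),$$
and item 1 applies.
\end{proof}

\section{On the sharpness of the assumptions}\label{S7}

In this section $\mu=0$. It is known that kernels whose Fourier transform changes sign can produce periodic clumps, see for instance \cite{EKLRT}. We show that such clumps can stop the macroscopic evolution.

\begin{prop}
Let $K$ satisfy Assumption \ref{A}, except that $\widehat K(\xi)<0$ for some $\xi$. There are admissible $\Phi$ and $x_0$, with $\Phi$ and $\psi$ Lipschitz, and particle systems satisfying $\eps\to0$, $N\eps^d\to\infty$ and \eqref{init}, for which the conclusion of item 2 of Theorem \ref{LLN} fails.
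\end{prop}

\begin{proof}
By continuity we may assume that $\xi\in(2\pi/\Lambda)\mathbb Z^d$ for some $\Lambda>0$. Among the $\Lambda$-periodic non-negative measures of mean density one, let $\nu$ minimize
$$\Lambda^{-d}\int_{[0,\Lambda[^d}K*\nu\,d\nu .$$
A minimizer exists by compactness. The density $1+\cos(\xi\cdot x)$ shows that the minimum $c$ is at most $1+\widehat K(\xi)/2<1$. The first variation gives $K*\nu\ge c$ everywhere, and hence $K*\nu=c$ on the support of $\nu$.

Fix $c'\in\,]c,1[$. Approximating $\nu$ by atoms in its support, we find a periodic measure $\nu'$ of mean density one, with $\ell$ equal atoms per cell (counted with multiplicity), such that $K*\nu'\le c'$ at each atom.

For $j\ge1$ let $\eps=1/(j\Lambda)$. Place $j$ particles at $\eps x$ for every atom $x\in[0,j\Lambda[^d$. Then $N=\ell j^{d+1}$, so $N\eps^d\to\infty$. Moreover $K_\eps*u_0\le c'$ at every particle. The probability densities $K_\eps*u_0$ are uniformly bounded and converge weakly to $x_0=1_{[0,1]^d}$. Hence they converge in $H^{-1}$, and \eqref{init} holds.

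Take $\Phi(r)=\min\{(r-c')^+,1\}$. The motionless configuration is a particle system, and it is the only one with this initial condition if $K$ is Lipschitz. But $X$ is not constant in time, because $\psi(x_0)=\Phi^2(1)x_0$ is not harmonic.
\end{proof}

\begin{prop}
Let $K$ satisfy Assumption \ref{A}, and let $\eps_N\to0$ with $N\eps_N^d\le\gamma<\infty$. There are admissible $\Phi$ and $x_0$, with $\Phi$ and $\psi$ Lipschitz, such that, for independent initial positions of law $x_0$, the empirical measure converges to a limit different from $X$.
\end{prop}

\begin{proof}
Take $\Phi(r)=\min\{\gamma r/K(0),1\}$ and a Gaussian density $x_0<K(0)/\gamma$. At every particle $v\ge K(0)/(N\eps_N^d)\ge K(0)/\gamma$. So the particles are independent Brownian motions, and $u_t$ converges to $h_t=e^{t\Delta/2}x_0$. The function $h_t-\psi(h_t)$ is positive and integrable, hence not harmonic. Therefore $h$ does not solve \eqref{PME}.
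\end{proof}

\appendix
\section{Technicalities}

\begin{lemma}\label{LA1}
For all $N$, $\eps$ and every law of $(Y^1_0,\dots,Y^N_0)$ there is a particle system.
\end{lemma}

\begin{proof}
Let $\Phi_j(r)=j\int_r^{r+1/j}\min\{\Phi(s),j\}\,ds$. With $\Phi_j$ in place of $\Phi$, \eqref{PS} has continuous coefficients of linear growth, so it has a weak solution. By \eqref{mom} and $v\le K_\eps(0)\bar Z$, the moments of $\sup_tA^i_t$ are bounded uniformly in $j$. Hence the laws of $(W,Y,Z,\int_0^\cdot A\,ds)$ are tight.

In a limit point, the $Z^i$ solve their equations by \cite{JMP}. The coordinates of the $Y^i-Y^i_0$ are martingales, orthogonal to each other and to $W$. Those of the $i$-th particle have a common bracket, whose increment on any interval lies between the integrals of $\min a(v_t(Y^i_t))$ and $\max a(v_t(Y^i_t))$. This bracket is therefore $\int_0^\cdot A^i_s\,ds$ with $A^i\in a(v(Y^i))$. The representation theorem for continuous martingales provides the $B^i$ on an extension of the space.
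\end{proof}

The next construction is the coupling of Yamada and Watanabe \cite{YW}.

\begin{lemma}\label{LA2}
A sequence of particle systems can be realized on one filtered space, with the same $W$, so that the systems are conditionally independent given $W$. The joint law of each system with $W$ is unchanged.

Suppose that $\xi_j$ is a function of $W$ and of the $j$-th system, with values in a Polish space, and that $\xi_j\to\xi$ in probability. Then $\xi$ is $\shf_T$-measurable. It is $\shf_t$-measurable if the $\xi_j$ depend only on the paths up to time $t$.
\end{lemma}

\begin{proof}
Given $W$, take the product of the conditional laws of $(Y,Z,B,\int_0^\cdot A\,ds)$. The increments of $W$ after time $t$ are independent of the past of each system. So the conditional law of that past, given $W$, is $\shf_t$-measurable. It follows that each $(W,B^1,\dots,B^N)$ remains a Brownian motion for the joint filtration.

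The limit $\xi$ is a function of $W$ and the systems of even index, and also of $W$ and the systems of odd index. Given $W$, it is thus independent of itself, and so it is a function of $W$. If it depends only on the past up to time $t$, then $(\xi,W|_{[0,t]})$ is independent of the later increments of $W$. Hence $\xi$ is $\shf_t$-measurable.
\end{proof}

\end{document}
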